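# Absence of self-averaging at the sol-gel transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botet and Płoszajczak inferred from simulations that, at a sol-gel threshold, the mass $S$ of the largest cluster fluctuates on the scale of its own mean ($\delta=1$), whatever the microscopic rule. We prove this in two settings with no exact solution. The first is irreversible aggregation of $N$ monomers, in which masses $u\ge v$ merge at any rate within a constant factor of $u^\alpha v^\beta/N$, with $0\le\alpha<1<\alpha+\beta<2$. There is then a deterministic time at which $S$ is not concentrated and has a median between $cN^{1/(\alpha+\beta)}$ and $N^{1-a}$. For a fixed kernel, such as $(ij)^\mu$ with $1/2<\mu<1$, this time tends to the gel time. The second is critical bond percolation on the cubic lattice. From recent arm estimates of Guo, Li and Zeng we deduce that $S$ falls in any interval of length $\varepsilon\langle S\rangle\ge1$ with probability at most $C\varepsilon^{1/25}$.

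## I. Lattice and kinetic models of gelation

Consider $N$ monomers of unit mass, grouped into clusters of masses $x_1\ge x_2\ge\cdots$. The order parameter is $S=x_1$. The other clusters form the sol, of mass $M_1'=N-S$ and multiplicity $M_0'$.

Botet and Płoszajczak [1,2] proposed, on numerical grounds, that $(M-\langle M\rangle)/\langle M\rangle^\delta$ has a non-degenerate limit law for each macroscopic quantity $M$. The exponent should be $1/2$ for a non-critical quantity, $1$ for the order parameter at threshold, and intermediate for quantities tied to the order parameter. To discuss $\delta$ without assuming that a limit exists, put
$$\Delta(M)=\langle|M-\langle M\rangle|\rangle,\qquad \delta_N(M)=\frac{\ln\Delta(M)}{\ln\langle M\rangle}.$$
Always $\Delta(S)\le2\langle S\rangle$, so the inequality to be proved is
$$\Delta(S)\ge c\,\langle S\rangle. \tag{1}$$
It says that the bounded variable $(1-S/\langle S\rangle)_+$ has mean at least $c/2$. When $\langle S\rangle\to\infty$, it therefore excludes scaling with any $\delta<1$.

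The reversible model is bond percolation on $\mathbb Z^3$ at $p_c$. Clusters are taken inside the box $B(n)=\{-n,\dots,n\}^3$, so $N=(2n+1)^3$.

The irreversible model starts from $N$ monomers. Mergers occur one at a time, and two clusters of masses $u\ge v$ merge at rate $K/N$, where
$$\kappa^{-1}u^\alpha v^\beta\le K\le\kappa\,u^\alpha v^\beta,\qquad 0\le\alpha<1,\qquad 1<\lambda:=\alpha+\beta<2. \tag{2}$$
Within these bounds the rates may be arbitrary predictable processes, depending for instance on time, positions, shapes or history. When $K=K(u,v)$ is a fixed kernel we have the Marcus–Lushnikov process, the continuous-time form of the Monte-Carlo Smoluchowski model. The kernels $(ij)^\mu$ with $1/2<\mu<1$ are examples.

For the solvable kernel $ij$, the limit law of $S$ follows from Aldous's work on random graphs [3]. Aldous also asked how the giant cluster emerges for other kernels, and obtained a partial result in a special case [4]. Gelation has since been proved in wide generality [5,6], but those results do not address fluctuations at the threshold. The critical exponents appear to be anomalous [7], and non-self-averaging has been studied numerically for modified kernels [8]. We know of no earlier proof of (1) for a kernel satisfying (2).

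For percolation, Borgs, Chayes, Kesten and Spencer [9] derived the size and non-concentration of $S$ from scaling postulates. In the plane, van den Berg and Conijn [10] used open circuits to show that limit laws have no atoms. We obtain a quantitative form of the latter property in three dimensions, where circuits do not separate.

The results are Theorems 1 and 2 of Sec. IV. Throughout, $N$ is large and $c,C$ are positive constants that may change from line to line. In the kinetic model they depend only on $\alpha,\beta,\kappa$.

## II. The threshold in the two models

### Percolation

Let $\pi(n)=P(0\leftrightarrow\partial B(n))$, $\pi(r,R)=P(B(r)\leftrightarrow\partial B(R))$ and $s(n)=n^3\pi(n)$. Building on work of Feng [11], Guo, Li and Zeng [12, Theorem 1.1] show that there are $0<a_2\le a_1<1$ such that, for $1\le r\le R$,
$$c\Big(\frac rR\Big)^{a_1}\le\frac{\pi(R)}{\pi(r)}\le\pi(r,R)\le C\Big(\frac rR\Big)^{a_2},\qquad \sum_{z\in B(R)}P(0\leftrightarrow z)\le CR^3\pi(R)^2. \tag{3}$$
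Reference [12] is a preprint, and its proof uses an estimate from an announced companion paper. Our percolation statements rest on (3). The kinetic statements do not use it.

We also use Hutchcroft's universal tightness theorem [13, Theorem 2.2]. For percolation on any graph and a finite vertex set $U$, let $S_U$ be the largest number of sites of $U$ in one cluster. Put $\bar S_U=\min\{j:P(S_U\ge j)\le1/e\}$. Then, for $L\ge1\ge\varepsilon>0$,
$$P(S_U\ge L\bar S_U)\le e^{-L/9},\qquad P(S_U<\varepsilon\bar S_U)\le27\varepsilon. \tag{4}$$

By (3), $s(r)/s(n)\le C(r/n)^2$ for $r\le n$, and on $\mathbb Z^3$
$$\langle S_{B(R)}^2\rangle\le\sum_{u,v\in B(R)}P(u\leftrightarrow v)\le Cs(R)^2. \tag{5}$$
Hence $\bar S_{B(R)}\le Cs(R)$ and $\langle S\rangle\le Cs(n)$.

Fix an integer $J$ with $\pi(r,Jr)\le1/2$ for all $r$. Let $\mathcal N$ count the clusters of $B(n)$ joining $B(\lfloor n/J\rfloor)$ to $\partial B(n)$. The BK inequality gives $P(\mathcal N\ge j)\le2^{-j}$. The total mass of these clusters is at most $\mathcal NS$, and its mean is at least $cn^3\pi(2n)\ge cs(n)$. Thus $\langle S^2\rangle\ge cs(n)^2$ by Cauchy–Schwarz. Applying (4) to the graph $B(n)$ gives
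$$\langle S\rangle\asymp s(n),\qquad P(S\ge Ls(n))\le Ce^{-cL},\qquad P(S\le\varepsilon s(n))\le C\varepsilon. \tag{6}$$

### Irreversible aggregation

Put $b=\lambda-1\in(0,1)$. For $u\ge v$, (2) gives
$$K\le\kappa uv^b\le\kappa uv. \tag{7}$$
Define
$$Q(t,y)=\frac1N\sum_{x_i(t)\ge y}x_i(t),\qquad T_m=\inf\{t:S(t)\ge m\}.$$
The function $Q$ increases with $t$ and decreases with $y$. For a function $F$ of the state, let $\mathcal LF$ be the sum over pairs of the merger rate times the increment of $F$. Then $F-\int\mathcal LF\,dt$ is a martingale.

We begin with a gelation estimate, proved by the method of [5,6]. Mark some of the monomers, and let $w_i$ be the marked mass in cluster $i$. For $1\le y\le X\le\infty$ set
$$F_y=\frac1N\sum_iw_i\varphi(x_i),\qquad \varphi(u)=\min\Big\{1,\Big(\frac y{\min(u,X)}\Big)^{b/2}\Big\}.$$

**Lemma 1.** *If $W$ is the marked mass in clusters with $y\le x_i<X/4$, then*
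$$-\mathcal LF_y\ge c\,y^b\,N^{-2}\big(W-\min(4S,X)\big)_+^2. \tag{8}$$
*Consequently, for any stopping time $\tau$, on the event $Q(\tau,y)\ge q$,*
$$\big\langle(T_{qN/8}-\tau)_+\,\big|\,\mathcal F_\tau\big\rangle\le\frac C{qy^b}. \tag{9}$$
*In particular $\langle T_{N/8}\rangle\le C$.*

*Proof.* No merger increases $F_y$. For $k\ge0$ with $2^ky<X/4$, suppose the mass class $[2^ky,2^{k+1}y)$ holds $n_k$ clusters, of marked mass $W_k$. Two of them merge at rate at least $c(2^ky)^\lambda/N$, and this lowers $NF_y$ by at least $c2^{-kb/2}(w_i+w_j)$. If $n_k\ge2$, the sum of $w_i+w_j$ over such pairs is $(n_k-1)W_k\ge W_k^2/(2^{k+2}y)$. By Cauchy–Schwarz,
$$-\mathcal LF_y\ge\frac{cy^b}{N^2}\sum_{n_k\ge2}2^{kb/2}W_k^2\ge\frac{cy^b}{N^2}\Big(\sum_{n_k\ge2}W_k\Big)^2.$$
The classes with $n_k=1$ hold total mass at most $\min(4S,X)$. This proves (8).

For (9) we may assume $qN\ge8$. Take $X=\infty$, and at time $\tau$ mark $\lceil qN\rceil$ monomers in clusters of mass at least $y$. Then $0\le F_y\le2q$, and $-\mathcal LF_y\ge cy^bq^2$ until $T_{qN/8}$. Optional stopping gives (9). The last claim is the case $\tau=0$, $y=q=1$. ∎

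To locate the threshold for a fixed kernel we use Norris's results [14, Theorem 2.1 and Sec. 4], which apply because $K\le\kappa uv$:

- The Smoluchowski equations with monomeric initial data have a unique maximal solution $(c_j(t))_{t<t_g}$ with $m_2=\sum j^2c_j$ locally integrable.
- This solution conserves mass. Restarted at time $t$, it lives for at least $1/(\kappa m_2(t))$.
- The number of clusters of mass $j$, divided by $N$, converges to $c_j$ in probability, uniformly on compact subsets of $[0,t_g)$.

**Lemma 2.** *For the Marcus–Lushnikov process, $0<t_g<\infty$. If $t<t_g$, then $S(t)/\sqrt N$ is bounded in probability. If $t>t_g$, then $\lim_{q\to0}\liminf_NP(S(t)\ge qN)=1$.*

Thus $t_g$ is the time at which one cluster acquires a finite fraction of the mass.

*Proof.* Let $\Lambda(t)=\sup_{y>0}y^b\sum_{j\ge y}jc_j(t)$, so that $\Lambda\le m_2$. Since $\beta-b=1-\alpha>0$,
$$\sum_{v\le u}v^{1+\beta}c_v\le\int_0^u\beta z^{\beta-1}\Lambda z^{-b}\,dz=C\Lambda u^{1-\alpha}.$$
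The function $f(u)=u\min(u,R)$ is linear outside a finite set, so it is an admissible test function. For $u\ge v$ it satisfies $f(u+v)-f(u)-f(v)\le2v\min(u,R)$. Therefore $\frac d{dt}\sum f(j)c_j\le C\Lambda\sum f(j)c_j$, and letting $R\to\infty$,
$$m_2(t)\le\exp\Big(C\int_0^t\Lambda\Big). \tag{10}$$
In particular $m_2$ is locally bounded on $[0,t_g)$.

Fix $t<t_g$ and put $C_t=2+\sup_{[0,t]}m_2$. Write $M_k=\sum x_i^k$. For a large constant $L$, let $\sigma$ be the first time $M_2\ge LN$, and $\sigma'$ the first time $M_\lambda>C_tN$. By (7), $\mathcal LM_2\le2\kappa M_2M_\lambda/N$, so $\langle M_2(t\wedge\sigma')\rangle\le Ne^{2\kappa C_tt}$.

Before $\sigma$, masses above $R$ contribute at most $LR^{\lambda-2}$ to $M_\lambda/N$, which is at most 1 for large fixed $R$. Norris's convergence, applied to masses up to $R$, then gives $P(\sigma'<\sigma\le t)\to0$. Hence $\limsup_NP(\sigma\le t)\le e^{2\kappa C_tt}/L$. Since $S^2\le M_2$, the claim for $t<t_g$ follows. Combined with $\langle T_{N/8}\rangle\le C$, it shows that $t_g<\infty$.

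It follows that $m_2$ is unbounded on $[0,t_g)$, and by (10) so is $\Lambda$. Given $\varepsilon>0$, choose $t'<t_g$ and $y\ge1$ such that $q=\frac12\sum_{j\ge y}jc_j(t')$ satisfies $qy^b\ge1/\varepsilon$. Mass conservation gives $Q(t',y)\to2q$ in probability. For $t>t_g$, (9) now yields $P(T_{qN/8}>t)\le C\varepsilon/(t-t_g)+o(1)$. ∎

The next estimate holds for all rates obeying (2), and says that the gel does not appear abruptly. The underlying idea, that mass passing through a range of sizes must leave a residue there, is that of Riordan and Warnke for Achlioptas processes [15].

**Lemma 3.** *There are constants $A,p,a_0>0$ such that, uniformly in $N^{-a_0}\le q\le1$,*
$$P\big(T_{AqN}-T_{qN/8}\ge q^p/8\big)\to1. \tag{11}$$

*Proof.* **Set-up.** Take $X=N^{1/10}$ and mark every monomer. Fix $\varepsilon_0>0$ with $4\varepsilon_0^{1-b}\le1/8$. For powers of two $y\le X$, consider $F_y$ together with
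$$R_y=\frac1N\sum_ix_i\min(1,x_i/y),\qquad Y_y=\frac1N\sum_{x_i\ge\varepsilon_0y}x_ie^{-x_i/y}.$$
In each of the three sums, the summand is a linear function of $x_i$ plus a function bounded by $X$. Each process therefore makes at most $N$ jumps, of size at most $3X/N$. By Doob's inequality, with probability $1-O(N^{-3/10}\ln N)$ all their martingale parts stay below $N^{-1/4}$ in absolute value for all time. We argue pathwise on this event.

Let $G_y=N^{-1}\sum x_i\min(1,x_i/y)^b\le1$. By (7), $K\le\kappa(uv^b+vu^b)$ in either order of the masses. So, for a cluster of mass $u$,
$$\frac1N\sum_jK(u,x_j)\min(1,x_j/y)\le\kappa y^b\big[u/y+(u/y)^b\big]G_y. \tag{12}$$
A merger with $x_j$ raises $\min(1,u/y)$ by at most $\min(1,x_j/y)$, and only if $u<y$. Hence
$$\mathcal LR_y\le2\kappa y^bG_y^2. \tag{13}$$

Let $T$ be the first time $Q(t,X/4)\ge q$, and put $g(z)=Q(T,z)$. Below we choose constants $D',L,c_*,D$, in this order, with $c_*\le1$ and with $D'\le D$ powers of two. We then take $0<\gamma\le b/2$ so small that
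$$(2D/\varepsilon_0)^\gamma\le1+c_*. \tag{14}$$
Let $y_0$ and $y_1$ be the powers of two in $[q^{-1/\gamma},2q^{-1/\gamma})$ and $[y_0/q,2y_0/q)$. Finally, $a_0<1/4$ is taken so small that $y_1\le X/4$ and $X^{-b}=o(q^2y_1^{-b})$. We claim that
$$g(y_0)\le16q. \tag{15}$$

**Choice of a scale.** Let $y_*$ maximize $z^\gamma g(z)$ over powers of two $1\le z\le y_0$, and put $\rho=g(y_*)$. If $\rho\le16q$, then (15) holds by monotonicity. If $y_*\le4D^2$, then $g(y_0)\le(y_*/y_0)^\gamma\le4q$.

Suppose that neither holds, and put $y=y_*/D$. All martingale errors are now $o(\rho)$. Since $g(1)=1$, we have $\rho\ge y_*^{-1/2}>2/y$. Maximality also gives
$$g(z)\le(2y_*/z)^\gamma\rho\qquad(0<z\le y_*). \tag{16}$$
Thus $Q(t,z)\le2\rho(y/z)^{b/2}$ for $t\le T$ and $z\le y$. Up to time $T$, therefore,
$$G_y=\int_0^1bz^{b-1}Q(t,zy)\,dz\le4\rho.$$

**Mass is present at this scale shortly before $T$.** Put $t_0=T-1/(128\kappa y^b\rho)$. By (13), $R_y$ gains at most $\rho/4+o(\rho)$ between $\max(t_0,0)$ and $T$. But $R_y(T)\ge\rho$, while $R_y(0)=1/y<\rho/2$. So $t_0>0$ and $R_y(t_0)\ge3\rho/4-o(\rho)$. Masses below $\varepsilon_0y$ contribute at most $\varepsilon_0^{1-b}G_y\le\rho/8$ to $R_y$. Hence $Q(t_0,\varepsilon_0y)\ge\rho/2$.

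Next, $Q(t_0,D'y)\le\rho/4$ if $D'$ is large. Otherwise, throughout $[t_0,T)$, the mass fraction between $D'y$ and $X/4$ would exceed $\rho/4-q\ge3\rho/16$. By (8), $F_{D'y}$ would fall by at least $cD'^b\rho-o(\rho)$. Yet it starts from 1, and $F_{D'y}(T)\ge1-g(y)\ge1-2\rho$. This is impossible for large $D'$.

Together, the two bounds give $Y_y(t_0)\ge\frac14\rho e^{-D'}$.

**Part of this mass stays behind.** A merger with $x_j$ lowers $e^{-u/y}$ by a fraction at most $\min(1,x_j/y)$. The right side of (12) is at most $8\kappa y^b\rho(1+u/y)$. Splitting the sum at $u=Ly$, where $L\ge1$, we find before time $T$
$$\mathcal LY_y\ge-8\kappa y^b\rho\,(1+L)\big(Y_y+2\rho e^{-L}\big).$$
Integration over $[t_0,T]$ gives
$$Y_y(T)\ge\tfrac14\rho\,e^{-D'-(1+L)/16}-2\rho e^{-L}-o(\rho).$$
Choose $L$ large and $c_*$ small, so that this is at least $3c_*\rho$. Then choose $D$ with $e^{-D}\le c_*$. Masses of at least $y_*$ contribute at most $c_*\rho$ to $Y_y(T)$, so $g(\varepsilon_0y)\ge(1+2c_*)\rho$. This contradicts (14) and (16), and proves (15).

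**Conclusion.** By (15), $R_{y_1}(T)\le y_0/y_1+g(y_0)\le17q$. By (13), $R_{y_1}\le Cq$ up to time $T+qy_1^{-b}$. Since $S\le\max(y_1,NR_{y_1})$, we get $T_{AqN}>T+qy_1^{-b}$ for a constant $A\ge1$. On the other hand, (9) gives
$$\langle(T_{qN/8}-T)_+\rangle\le C/(qX^b)=o(qy_1^{-b}).$$
As $y_1\le4q^{-1-1/\gamma}$, (11) follows with $p=1+b(1+1/\gamma)$. ∎

## III. Two mechanisms that prevent concentration

At equilibrium, a large cluster can be trimmed in many separate places, each time by blocking a small annulus. This spreads out the law of its mass. We control the effect by a square-root bound on the total influence of independent variables, in the spirit of Alon, Benjamini and Stacey [16].

For $1\le r\le n$, tile $\mathbb Z^3$ by translates of $B(r)$, called cores. Keep the $k\le C(n/r)^3$ cores that meet $B(n)$. The concentric translate of $B(Jr)$ is the block of a core.

**Lemma 4.** *If $L\ge1$, $Ls(r)<x$ and $0\le\ell\le x/(2k)$, then*
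$$P\big(\text{some cluster has mass in }[x,x+\ell]\big)\le Cke^{-cL}+CL\sqrt k\;\frac{s(r)s(n)}{x^2}. \tag{17}$$

*Proof.* Let $Z$ be the number of sites in clusters of mass at least $x$. It is an increasing function of the bonds. If two sites lie in distinct such clusters, the two events occur disjointly. The BK inequality and (5) therefore give
$$\operatorname{Var}Z\le\sum_{u,v\in B(n)}P(u\leftrightarrow v)\le Cs(n)^2.$$

Split the blocks into $J^3$ families of pairwise disjoint blocks, and consider one family. Let $\xi_i=1$ if the $i$th core is joined in $\mathbb Z^3$ to the boundary of its block, and $\xi_i=0$ otherwise. These variables are independent, and $P(\xi_i=0)\ge1/2$.

By Harris's inequality, the law of the block given $\xi_i=0$ is stochastically smaller than its law given $\xi_i=1$. By Strassen's theorem, we may sample the block by drawing an ordered pair $\omega_i^0\le\omega_i^1$ with these two laws, drawing $\xi_i$ independently, and using $\omega_i^{\xi_i}$. Let $\nabla_i\ge0$ be the decrease of $Z$ when $\xi_i$ is set to 0. Then $\operatorname{Cov}(Z,\xi_i)=P(\xi_i=0)\langle\nabla_i\rangle$, so
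$$\sum_i\langle\nabla_i\rangle\le2\operatorname{Cov}\Big(Z,\sum_i\xi_i\Big)\le C\sqrt k\,s(n). \tag{18}$$

By (4) and (5), outside an event of probability $Cke^{-cL}$, no cluster has more than $Ls(r)$ sites in any block. Assume this, and let $\mathcal C$ be a cluster with mass in $[x,x+\ell]$. The cores holding more than $\ell$ sites of $\mathcal C$ hold at least $x/2$ of its sites in total. Some family therefore contains at least $x/(2J^3Ls(r))$ such cores.

For each of these cores, $\mathcal C$ leaves the block, so $\xi_i=1$. Set $\xi_i=0$. The pieces of $\mathcal C$ that meet the core are now confined to the block, and have mass less than $x$. The other pieces have mass less than $|\mathcal C|-\ell\le x$. Hence $\nabla_i\ge x$.

In some family, then, $\sum\nabla_i\ge x^2/(2J^3Ls(r))$. Markov's inequality with (18), summed over the families, gives (17). ∎

The kinetic model offers no such monotonicity, and we use its time scales instead. Two given clusters of mass about $m$ merge in a time of order
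$$\theta(m)=Nm^{-\lambda}.$$
Suppose that $S$ doubles within this time. Either a second cluster of comparable mass exists, or there are many small clusters. Because $\alpha<1$, small clusters grow faster in relative terms, and they soon produce such a second cluster. If the next doubling of $S$ is slow, there is time for the two to merge, and $S$ jumps.

**Lemma 5.** *There are constants $\eta,p_0>0$, with $1/\eta$ an integer, with the following property. For any $m>0$ and any deterministic times $t_1\le t_2\le t_1+\theta(m)$ and $t_3=t_2+\theta(m)/4$, the event*
$$E=\Big\{|S(t_1)-m|\le\tfrac m4,\ \ S(t_2)\ge\tfrac{7m}4,\ \ S(t_3)\le5m,\ \ S\text{ has no jump}\ge\eta m\text{ in }(t_1,t_3]\Big\}$$
*has probability at most $1-p_0$.*

*Proof.* Measure mass in units of $m$ and time in units of $\theta(m)$. The pair rates then lie between $\kappa^{-1}u^\alpha v^\beta$ and $\kappa u^\alpha v^\beta$. Condition on the past at $t_1$, with $|S(t_1)-1|\le1/4$, and take $\eta<1/4$. Starting from $t_1$, define:

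- $\zeta$, the first time that $S>5$ or $S$ jumps by at least $\eta$;
- $\sigma$, the first time that $x_2\ge\eta$.

On $E$ we have $\zeta>t_3$.

During $[\sigma,\zeta)$ we keep $x_2\ge\eta$, since only a merger of the two largest clusters could end this. That merger has rate at least $\eta^\beta/(2\kappa)$, and it triggers $\zeta$. With $p_1=1-e^{-\eta^\beta/(16\kappa)}$, it follows that
$$P(E,\ \sigma\le t_2+\tfrac18)\le(1-p_1)\,P(\sigma\le t_2+\tfrac18). \tag{19}$$
We show next that, for small $\eta$,
$$P(E,\ \sigma>t_2+\tfrac18)\le\tfrac12. \tag{20}$$

Let $V=\sum_{i\ge2}x_i^{1+\beta}$ and $V_0=1/(40\kappa)$. Let $\tau\ge t_1$ be the first time $V\ge V_0$. Before $\sigma\wedge\zeta$, only absorptions by the largest cluster change $S$, so $\mathcal LS\le5\kappa V$. The probability that $S$ gains $1/2$ by time $t_2\wedge\tau\wedge\sigma\wedge\zeta$ is therefore at most $10\kappa V_0=1/4$. This bounds the part of (20) on which $\tau>t_2$.

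Now suppose $\tau\le t_2$ and $\tau<\sigma\wedge\zeta$. Let $\tau'$ be the first later time that $V\le V_0/8$. Take $\eta$ so small that $(2\eta)^{1+\beta}\le V_0/16$, and consider times in $[\tau,\tau'\wedge\sigma\wedge\zeta)$.

A merger of two sol clusters $u\ge v$ raises $V$ by an amount between $\beta u^\beta v$ and $V$. Since $u<\eta$, we have $u^\lambda\ge\eta^{\alpha-1}u^{1+\beta}$. These mergers thus contribute to $\mathcal L(1/V)$ at most
$$-\frac{\beta\eta^{\alpha-1}}{2\kappa V^2}\sum_{2\le i<j}(x_ix_j)^{1+\beta}\le-\frac{\beta\eta^{\alpha-1}}{2\kappa V^2}\cdot\frac{V^2-\eta^{1+\beta}V}2\le-\frac{\beta\eta^{\alpha-1}}{8\kappa}.$$
The largest cluster absorbs a mass $v$ at rate at most $5\kappa\eta^\beta$, and this raises $1/V$ by at most $2v^{1+\beta}/V^2$. Absorptions therefore contribute at most $80\kappa\eta^\beta/V_0$. For small $\eta$,
$$\mathcal L(1/V)\le-H,\qquad H=\frac{\beta\eta^{\alpha-1}}{16\kappa}.$$
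Here $H\to\infty$ as $\eta\to0$, because $\alpha<1$.

Since $1/V(\tau)\le1/V_0$, optional stopping gives, conditionally on $\mathcal F_\tau$,
$$P(\tau'<\sigma\wedge\zeta)\le\tfrac18,\qquad\langle\tau'\wedge\sigma\wedge\zeta-\tau\rangle\le\frac1{V_0H}.$$
The conditional probability of $\sigma\wedge\zeta>\tau+1/8$ is then at most $1/8+8/(V_0H)$, which is at most $1/4$ for small $\eta$. This proves (20).

Put $\varpi=P(\sigma\le t_2+1/8)$. By (19) and (20), $P(E^c)\ge p_1\varpi+(\tfrac12-\varpi)_+\ge p_1/2$. ∎

## IV. Scaling of the largest cluster at the threshold

We first complete the equilibrium case, taking (3) from [12].

**Theorem 1.** *For critical bond percolation in $B(n)\subset\mathbb Z^3$, every $x\ge0$ and every $\varepsilon\ge1/\langle S\rangle$,*
$$P\big(x\le S\le x+\varepsilon\langle S\rangle\big)\le C\varepsilon^{1/25}. \tag{21}$$
*The laws of $S/\langle S\rangle$ are tight. Every limit point has mean 1, an exponential upper tail and a Hölder continuous distribution function. In particular (1) holds and $\operatorname{Var}S\asymp\langle S\rangle^2$.*

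*Proof.* We may assume that $\varepsilon$ is small. Put $\ell=\varepsilon\langle S\rangle$, $r=\lceil C_1n\varepsilon^{8/25}\rceil$, $h=r/n$ and $L=h^{-1/8}$. Since $\varepsilon\ge1/N$, we have $n\varepsilon^{8/25}\ge c$, so $h\asymp\varepsilon^{8/25}$.

If $x<h^{1/8}s(n)$, then (21) follows from (6). Otherwise $x/(2k)\ge ch^{25/8}s(n)\ge\ell$, provided the constant $C_1$ is large. Also $Ls(r)\le Ch^{15/8}s(n)<x$. Lemma 4 bounds the probability by
$$Ch^{-3}e^{-ch^{-1/8}}+Ch^{-1/8}\,h^{-3/2}\,h^{2}\,h^{-1/4}\le Ch^{1/8}\le C\varepsilon^{1/25}.$$
The remaining claims follow from (21) and (6). ∎

In the kinetic model the critical exponents are unknown, so the critical mass cannot be written down in advance. We find it as the mass at which the doubling time of $S$ first exceeds $\theta$.

**Theorem 2.** *There are $a,c,\varepsilon>0$, depending only on $\alpha,\beta,\kappa$, such that the following holds for all large $N$ and all rates obeying (2). There exist a deterministic time $t_N$ and a mass $m_N\in[cN^{1/\lambda},N^{1-a}]$ with*
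$$P\big(S(t_N)\ge m_N\big)=\tfrac12,\qquad P\big(|S(t_N)-m_N|\ge\varepsilon m_N\big)\ge\varepsilon. \tag{22}$$
*At time $t_N$, inequality (1) holds and $\Delta(S)\ge cN^{1/\lambda}$. For the Marcus–Lushnikov process, moreover, $t_N\to t_g$ and $\langle S(t_N)\rangle=o(N)$.*

*Proof.* By (7) the total merger rate is at most $\kappa N$, so $T_m$ has no atoms for $1<m\le N$. Let $t(m)$ be the least time with $P(T_m\le t(m))=1/2$. It is nondecreasing in $m$. By Lemma 1, $t(m)\le C_0$ for $m\le N/8$.

Call $m$ *fast* if $t(2m)-t(m)\le\theta(m)$. The mass $m_0=(N/C_0)^{1/\lambda}$ is fast, since $\theta(m_0)=C_0$.

Put $q=N^{-2a}$, where $a>0$ is so small that
$$2a\le a_0,\qquad 2a(p+\lambda)<b,\qquad 1-2a>1/\lambda.$$
Suppose, for a contradiction, that
$$P\big(|S(t(m))-m|\ge\varepsilon m\big)<\varepsilon\qquad\text{for all }m\in[m_0,N^{1-a}], \tag{23}$$
where $\varepsilon=\eta p_0/16$, with $\eta,p_0$ from Lemma 5.

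Let $m_-=qN/16$ and $m_+=2AqN$. By (23), with probability at least $1-2\varepsilon$ we have both $T_{qN/8}>t(m_-)$ and $T_{AqN}\le t(m_+)$. This event meets the event in (11), so
$$t(m_+)-t(m_-)\ge q^p/8.$$
A bounded number of intervals $[2^jm_0,2^{j+1}m_0]$ cover $[m_-,m_+]$. On them $\theta\le CN^{-b}q^{-\lambda}=o(q^p)$. Hence some mass $2^jm_0\le m_+$, with $j\ge1$, is not fast.

There is therefore a fast mass $m\ge m_0$ such that $2m\le m_+$ is not fast. Put $t_1=t(m)$ and $t_2=t(2m)$. Then $t_2\le t_1+\theta(m)$. Since $\theta(2m)>\theta(m)/4$, we also have $t_3=t_2+\theta(m)/4<t(4m)$.

Apply (23) at the masses $m^{(j)}=(1+j\eta/2)m$, for $0\le j\le6/\eta$. These include $m$, $2m$ and $4m$, and all lie below $N^{1-a}$. With probability at least $1-7\varepsilon/\eta>1-p_0$,
$$|S(t(m^{(j)}))-m^{(j)}|<4\varepsilon m\qquad\text{for every }j.$$
On this event the nondecreasing process $S$ gains less than $\eta m/2+8\varepsilon m\le\eta m$ between consecutive times $t(m^{(j)})$. It thus has no jump of size $\eta m$ or more in $(t_1,t_3]$, and the other conditions defining $E$ hold as well. This contradicts Lemma 5. So (23) fails at some $m_N$, and (22) holds with $t_N=t(m_N)$.

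The mass $m_N$ is a median of $S(t_N)$, and a median minimizes the mean absolute deviation. Hence
$$\Delta(S)\ge\langle|S-m_N|\rangle\ge\varepsilon^2m_N,\qquad\langle S\rangle\le m_N+\Delta(S)\le(1+\varepsilon^{-2})\Delta(S).$$
This gives (1) and the lower bound on $\Delta(S)$.

For a fixed kernel, $\sqrt N\ll m_N\ll N$. By Lemma 2, $P(S(t)\ge m_N)$ tends to 0 for $t<t_g$ and to 1 for $t>t_g$. Thus $t_N\to t_g$.

Finally, fix any small $q>0$. With probability tending to 1, Lemma 2 gives $T_{qN/8}>t_g-q^p/16$, and then Lemma 3 gives $T_{AqN}>t_g+q^p/16>t_N$. So $S(t_N)/N\to0$ in probability, and hence in mean. ∎

Since $\Delta(M_1')=\Delta(S)$, the three classes proposed in [1] now stand as follows.

- **Order parameter.** In both models $\Delta(S)\asymp\langle S\rangle$ at the threshold, so $\delta_N(S)\to1$.
- **Sol mass.** For percolation, (3) and (6) place all limit points of $\delta_N(M_1')$ in $[1-a_1/3,\,1-a_2/3]\subset(2/3,1)$. For the Marcus–Lushnikov process at $t_N$, the sol mass is self-averaging, but $\liminf\delta_N(M_1')\ge1/\lambda>1/2$.
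- **Multiplicity.** For percolation, $\delta=1/2$ was already known from the central limit theorem for the number of clusters [17].

## V. Conclusions

Fluctuations of the largest cluster on the scale of its mean do not depend on exact solvability. In irreversible aggregation they follow from the bounds (2) alone, and they survive any bounded multiplicative change of the rates, even one that depends on the history. Together with the solvable case [3], this covers the whole range $1/2<\mu\le1$ of the kernels $(ij)^\mu$. On the cubic lattice, the arm estimates (3) give more: the rescaled order parameter cannot accumulate near any single value.

Several parts of the picture in [1] remain open. We have not proved convergence to a unique scaling function in either model. Theorem 2 concerns a size-dependent time $t_N\to t_g$, not $t_g$ itself, and it does not determine the exponent of $m_N$. Nor have we addressed the converse proposal, that observing $\delta=1$ identifies an order parameter.
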